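\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Tt}{\mathbb T}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hyp}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Chaos and universality for mean-field games systems]{Chaos and universal dynamics for non-monotone mean-field games systems}
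\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study viscous quadratic mean-field game (MFG) systems with a decreasing local coupling, for which Cirant and Nurbekyan found time-periodic solutions. In dimension two and higher, and under explicit conditions that the linear coupling satisfies, we prove that the equilibria are chaotic immediately after the uniform state loses stability, and also for every sufficiently strong coupling. The number of well-separated equilibria of one fixed game then grows at least exponentially with the horizon. Finally, on the three-dimensional torus, we show that couplings $f(m)+V(x)$ with $f'<0$ reproduce every Newtonian system, with any number of degrees of freedom, up to an arbitrarily small change of its Hamiltonian.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we ask what the equilibria of a mean-field game (MFG) can do over long times when the agents are attracted to one another. We show that they are chaotic in the simplest model, and that adding a potential makes their dynamics as rich as classical mechanics.

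MFG systems, due to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}, describe Nash equilibria of a continuum of identical agents. We work with the basic example
\begin{equation}\label{eq:main}
\begin{cases}
-u_t-\Delta u+\frac12|\nabla u|^2=f(m)+V(x),\\
m_t-\Delta m-\div(m\nabla u)=0,\\
m>0,\quad \int_{\Tt^d}m\,dx=1,
\end{cases}
\end{equation}
on $\Tt^d=\Rr^d/\Zz^d$. The unknowns are the value function $u$ and the density $m$ of the population. The coupling $f$ is the cost of crowding, and $V$ expresses a preference among locations. We consider both entire solutions, defined for all $t\in\Rr$, and solutions on $[0,T]$ with
\begin{equation}\label{eq:data}
m(\cdot,0)=m^0,\qquad u(\cdot,T)=u^T.
\end{equation}

When $f$ is increasing, the equilibrium is unique and spends most of a long horizon near a stationary state \cite{CLLP}. This turnpike property survives a mild loss of monotonicity \cite{CP,CCDE}, and it holds locally near stable stationary states \cite{CDB}. The loss of stability of the uniform state is studied in \cite{Kar} for convolution couplings with one critical mode. For discounted potential games with smoothing couplings, H\"ofer \cite{Hof} proved without any monotonicity that all limit points of an equilibrium are stationary.

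Much less is known without monotonicity and without discount. Cirant \cite{Cir} found oscillating solutions on finite horizons. Cirant and Nurbekyan \cite{CN} then used the variational structure of \eqref{eq:main} to construct time-periodic solutions near $m=1$ when $V=0$ and $-8\pi^2<f'(1)<-4\pi^2$. For nonlocal couplings, Masoero \cite{Mas} showed that minimizers need not approach a stationary state (see also \cite{CM}), and Cesaroni and Cirant \cite{CC} built periodic and heteroclinic solutions of first-order systems. Closest to our geometric picture is the work of Rezaei Lori and Grover \cite{LG}. They explain numerically computed branches of equilibria through the periodic orbits near a saddle-center of an approximate four-dimensional model. Chaos was recently obtained in \cite{SDJ} for an iterated response map with a designed interaction, but the orbits of that map are not MFG equilibria.

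These results leave open whether equilibria can be more complicated than periodic or heteroclinic motions, and how fast their number can grow with $T$.

Our first result, Theorem \ref{thm:chaos}, concerns the system of \cite{CN} itself, with $d\ge2$. Suppose that $f'(1)$ is slightly below $-4\pi^2$ and that $f''(1)$ and $f'''(1)$ satisfy explicit open conditions. Then the population can switch between two spatial patterns after \emph{any} prescribed sequence of long waiting times, up to a bounded error in each. The entire solutions contain a horseshoe, so time translation has positive topological entropy. Moreover, for all large $T$, the game with $m^0=1$ and $u^T=0$ has at least $e^{cT}$ equilibria at a fixed distance from one another. By Corollary \ref{cor:large}, the horseshoe and the exponential multiplicity are also present at every sufficiently large coupling strength. For instance, both hold for
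\[
f(m)=-\kappa m,\qquad \kappa\in(4\pi^2,\kappa_0)\cup(\kappa_1,\infty),
\]
with suitable $\kappa_0,\kappa_1>4\pi^2$. In dimension one, this same model is completely integrable \cite{BGU}. To our knowledge, these are the first proofs of chaos, and of exponential multiplicity, for a system of the form \eqref{eq:main}.

Our second result, Theorem \ref{thm:univ}, shows that horseshoes are only one of many possible behaviors. Take any $n$ and any smooth function $W$ on $\Rr^n$. We find a decreasing $f$ and a potential $V$ on $\Tt^3$ for which \eqref{eq:main} has a $2n$-dimensional locally invariant manifold. On it, the flow is Hamiltonian and as close as we wish to that of $q''=-\nabla W(q)$. Hence every robust phenomenon of classical mechanics that takes place in a bounded region occurs among the equilibria of \eqref{eq:main} in one fixed dimension. Quasi-periodic motion with arbitrarily many frequencies is an example (Corollary \ref{cor:kam}).

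The proofs draw on several classical ideas. The Hamiltonian form of \eqref{eq:main} is discussed in \cite{CN}. The use of center manifolds for ill-posed evolution problems goes back to Kirchg\"assner \cite{Kir}, and their Hamiltonian structure was studied by Mielke \cite{Mie}. The creation of horseshoes by scattering along a saddle-center loop is due to Lerman \cite{Ler} and to Mielke, Holmes and O'Reilly \cite{MHO}; see \cite{Rag} for the role of the reflection coefficient and \cite{YY} for heteroclinic loops in quartic potentials. Realizing prescribed dynamics at a degenerate equilibrium is the strategy of Pol\'a\v cik \cite{Pol} for parabolic equations. We produce the degeneracy by adapting the graph method of Colin de Verdi\`ere \cite{CdV}. Two further difficulties are specific to our setting. The chaotic orbits must meet the infinite-dimensional conditions \eqref{eq:data} at an exactly prescribed time, and an arbitrary function of $n$ variables must be encoded in a function $f$ of one variable.

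Section \ref{sec:notation} fixes the notation and the conditions on $f$. Section \ref{sec:red} reduces \eqref{eq:main} to a finite-dimensional Hamiltonian system. We apply this reduction to chaos in Section \ref{sec:chaos} and to universality in Section \ref{sec:univ}.

\section{Notation and assumptions}\label{sec:notation}

Throughout, $f\in C^\infty(0,\infty)$ and $V\in C^\infty(\Tt^d)$. In \eqref{eq:main}, the function $m$ determines $u$ up to an additive constant, so we identify a solution with its density. We give the set of entire solutions the topology of locally uniform convergence. Time translations act on it as a flow. We say that \eqref{eq:main} \emph{has a horseshoe} if this flow has a compact invariant set on which it is topologically conjugate to a suspension of a full shift on at least two symbols. The letters $c,C$ denote positive constants that may change from line to line.

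The following assumptions are used only in Section \ref{sec:chaos}. If $f'(1)=-4\pi^2$, define $\beta,\gamma$ by
\[
f(e^r)=f(1)+4\pi^2\Big(-r+\frac\beta2r^2+\frac\gamma6r^3\Big)+O(r^4),
\]
and put
\begin{equation}\label{eq:AB}
A=\frac{2-5\beta-\beta^2+3\gamma}{24},\qquad B=\frac{\beta-2\beta^2+\gamma}{4}.
\end{equation}

\begin{hyp}\label{hyp1}
We have $f'(1)=-4\pi^2$, and one of the following holds:
\begin{itemize}
\item[(i)] $A>0$, $B<A$, and $\sigma:=B/A$ is not zero;
\item[(ii)] $A+B>0$, $B>A$, and $\sigma:=(3A-B)/(A+B)$ is not zero.
\end{itemize}
\end{hyp}
In both cases $\sigma<1$. We set $e_\sharp=\cos2\pi x_1$ in case (i), and $e_\sharp=\cos2\pi x_1+\cos2\pi x_2$ in case (ii). For the finite-horizon problem we exclude one more value of $\sigma$.
\begin{hyp}\label{hyp2}
We have $4\sigma^2-3\sigma-9\ne0$.
\end{hyp}

Both assumptions hold for $f=-4\pi^2m$, where $\sigma=-8$, and for $f=-16\pi^2m/(1+m)$, where $\sigma=6/7$. For $f=-4\pi^2m^\alpha/\alpha$ we have $24A=2+5\alpha-4\alpha^2$ and $4B=-\alpha-3\alpha^2$. Thus Assumption \ref{hyp1} holds for $0<\alpha<(5+\sqrt{57})/8$, and Assumption \ref{hyp2} removes one of these exponents.

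\section{A finite-dimensional Hamiltonian reduction}\label{sec:red}

\subsection{A change of variables}
With $\theta=u+\log m$, system \eqref{eq:main} becomes
\begin{equation}\label{eq:mtheta}
\begin{cases}
m_t=\div(m\nabla\theta),\\
\theta_t=\frac12|\nabla\theta|^2+\Delta\log m+\frac12|\nabla\log m|^2-f(m)-V.
\end{cases}
\end{equation}
Let $F'=f$ and
\[
\cH(m,\theta)=\int\Big(\frac m2|\nabla\theta|^2-\frac{|\nabla m|^2}{2m}-F(m)-Vm\Big)dx.
\]
Then \eqref{eq:mtheta} says that
\begin{equation}\label{eq:ham}
d\cH=\Omega\big((m_t,\theta_t),\cdot\big),\qquad
\Omega\big((m_1,\theta_1),(m_2,\theta_2)\big)=\int(\theta_1m_2-m_1\theta_2)\,dx.
\end{equation}

In the rest of this section, $d\le3$ and $m_*=e^{\rho_*}$ is a smooth positive probability density. We write
\[
\Delta_*\varphi=m_*^{-1}\div(m_*\nabla\varphi),\qquad V_*=\Delta\rho_*+\tfrac12|\nabla\rho_*|^2.
\]
Let $H^s_*$ be the space of $H^s$ functions with zero mean for $m_*\,dx$, with norm $\|(-\Delta_*)^{s/2}\varphi\|_{L^2(m_*)}$. Fix $s=15/8$, so that $H^s\subset C^0\cap W^{1,4}$, and set $X=(H^s_*)^2$ and $Y=(H^0_*)^2$. When $m_*=1$ and $V=0$, we may restrict all spaces to functions that are even in each variable, and nothing below changes.

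Let $\lambda$ be the least eigenvalue of $-\Delta_*$ on $H^0_*$, and let $e=(e_1,\dots,e_n)$ be an orthonormal basis of its eigenspace. We denote by $P$ the orthogonal projection onto this eigenspace, acting componentwise on pairs. Given an amplitude $a>0$, we parametrize $(m,\theta)$ by $U=(R,\Theta)\in X$ as follows:
\begin{equation}\label{eq:param}
m=m_*e^{aS},\qquad S=R-\frac1a\log\int m_*e^{aR}dx,\qquad \theta=a\Theta+c(t).
\end{equation}
Then \eqref{eq:mtheta} becomes
\begin{equation}\label{eq:U}
U_t=LU+\cN(U),\qquad L(R,\Theta)=\big(\Delta_*\Theta,(\Delta_*+\lambda)R\big),
\end{equation}
where
\begin{equation}\label{eq:N}
\begin{split}
\cN(R,\Theta)&=\Big(a\nabla R\cdot\nabla\Theta,\ \frac a2|\nabla\Theta|^2+\cM(R)\Big),\\
\cM(R)&=\frac a2|\nabla R|^2-\lambda R+\frac{V_*-V-f(m_*e^{aS})}{a}.
\end{split}
\end{equation}
Here and below, nonlinear terms are taken modulo constants: their mean is subtracted. The map $\cN:X\to Y$ is smooth.

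Conversely, let $U$ be a solution of \eqref{eq:U} that is continuous with values in $X$. Then $m_t-\div(m\nabla\theta)$ is a time-dependent multiple of $m$, and it vanishes because $\int m=1$. A suitable $c(t)$ gives the second equation in \eqref{eq:mtheta}. Furthermore, $e^{-u/2}$ and $me^{u/2}$ solve, respectively, a backward and a forward linear heat equation with the bounded potential $(f(m)+V)/2$, and their product is $m$. The usual parabolic bootstrap shows that $(u,m)$ is smooth in the interior of the time interval. It is smooth up to $t=0,T$ if \eqref{eq:data} holds with smooth data.

\subsection{The reduction}
On $PX$ we have $L(q\cdot e,y\cdot e)=(-\lambda y\cdot e,0)$, so $L$ is nilpotent there. On a mode of $-\Delta_*$ with eigenvalue $\nu>\lambda$, the operator $L$ is a $2\times2$ matrix with
\begin{equation}\label{eq:modes}
\text{eigenvalues }\mp k_\nu,\qquad\text{eigenvectors }(1,\pm k_\nu/\nu),\qquad k_\nu=\sqrt{\nu(\nu-\lambda)}.
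\end{equation}
Note that $c\le k_\nu/\nu\le1$. Solving the decaying components forward in time and the growing ones backward, we obtain a Green's function $\cG$ for $\partial_t-L$ on the range of $I-P$. For some $c_*>0$,
\begin{equation}\label{eq:green}
\|\cG(t)\|_{Y\to X}\le C\sup_{\nu>\lambda}\nu^{s/2}e^{-k_\nu|t|}\le C|t|^{-s/2}e^{-2c_*|t|}.
\end{equation}
Since $s<2$, convolution with $\cG$ is bounded from $Y$-valued to $X$-valued continuous functions in the norm $\sup_te^{-\eta|t|}\|\cdot\|$, for $0\le\eta\le c_*$. This is the hypothesis of the center manifold theorem of Vanderbauwhede and Iooss \cite[Theorems 1 and 2]{VI}, which here reads as follows.

\begin{theorem}\label{thm:cm}
For every $k\ge1$ there are $\delta_k,C_k>0$ with the following property. If $\tilde\cN\in C^k(X;Y)$ and $\|\tilde\cN\|_{C^k}\le\delta_k$, there is a $C^k$ map $\Psi:PX\to(I-P)X$ with $\|\Psi\|_{C^k}\le C_k\|\tilde\cN\|_{C^k}$ such that $U=\zeta+\Psi(\zeta)$ solves
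\begin{equation}\label{eq:trunc}
U_t=LU+\tilde\cN(U)
\end{equation}
whenever $\zeta_t=L\zeta+P\tilde\cN(\zeta+\Psi(\zeta))$.
\end{theorem}
The bound on $\Psi$ comes from the construction. Indeed, $\Psi(\zeta)=\int\cG(-t)(I-P)\tilde\cN(U(t;\zeta))\,dt$, and the derivatives of orders $1$ to $k$ of the Lyapunov--Perron fixed point $U(t;\zeta)$ with respect to $\zeta$ are bounded by $Ce^{c_*|t|}$.

We now let $f$, $V$ and $a$ depend on a small parameter $\eps$, with $m_*$ fixed. For maps from $H^s_*$ to $H^0_*$, the symbols $O$ and $o$ refer to the supremum on bounded sets of the map and of each of its derivatives.

\begin{proposition}\label{prp:red}
Suppose that $0<a\le\eps$ and
\begin{equation}\label{eq:expand}
\cM=\eps N_1+\eps^2N_2+o(\eps^2),\qquad PN_1(q\cdot e)=0\quad\text{for all }q\in\Rr^n,
\end{equation}
where $N_1,N_2=O(1)$ are smooth and independent of $\eps$. Define $R_1(q)\in(I-P)H^s_*$ and $\Phi(q)\in\Rr^n$ by
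\[
(\Delta_*+\lambda)R_1(q)=-N_1(q\cdot e),\qquad
\Phi(q)\cdot e=-\lambda P\big[N_2(q\cdot e)+DN_1(q\cdot e)R_1(q)\big].
\]
Let $\cB\subset\Rr^{2n}$ be a closed ball and let $r\ge2$. For small $\eps$, there are an embedding $\Xi_\eps:\cB\to X$, a vector field $F_\eps$, a symplectic form $\omega_\eps$ and a function $K_\eps$ on $\cB$, all of class $C^r$, such that:
\begin{itemize}
\item[(i)] $P\Xi_\eps(q,p)=(q\cdot e,-\eps\lambda^{-1}p\cdot e)$ and $(I-P)\Xi_\eps=O(\eps)$;
\item[(ii)] $t\mapsto\Xi_\eps(z(\eps t))$ solves \eqref{eq:U} for every orbit $z$ of $F_\eps$ in $\cB$;
\item[(iii)] $dK_\eps=\omega_\eps(F_\eps,\cdot)$;
\item[(iv)] $F_\eps\to(p,\Phi(q))$ and $\omega_\eps\to dq\wedge dp$ in $C^r(\cB)$ as $\eps\to0$.
\end{itemize}
In particular, if $\Phi=-\nabla W$, then $K_\eps\to\frac12|p|^2+W(q)$ in $C^r(\cB)$ after adding constants.
\end{proposition}

\begin{proof}
Multiply $\cN$ by a fixed smooth compactly supported function of $\|U\|_X^2$ that equals $1$ within distance $2$ of all points $(q\cdot e,0)$ with $(q,p)\in\cB$. The result $\tilde\cN$ is $O(\eps)$ in $C^{r+2}$. Theorem \ref{thm:cm} gives $\Psi=O(\eps)$ in $C^{r+2}$. Set
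\[
\zeta=(q\cdot e,-\eps\lambda^{-1}p\cdot e),\qquad \Xi_\eps(q,p)=(R,\Theta)=\zeta+\Psi(\zeta).
\]
This proves (i), and $\tilde\cN=\cN$ within distance $1$ of $\Xi_\eps(\cB)$.

The estimates that follow hold in $C^{r+1}(\cB)$. We have $\Theta=O(\eps)$, and therefore
\[
\cN(\Xi_\eps)=(0,\eps N_1(q\cdot e))+O(\eps^2),\qquad \zeta_t=L\zeta+P\cN(\Xi_\eps)=O(\eps).
\]
The invariance of the graph of $\Psi$ means that $L\Psi=D\Psi\,\zeta_t-(I-P)\cN(\Xi_\eps)$. Since $L^{-1}:(I-P)Y\to X$ is bounded, we get
\begin{equation}\label{eq:Psi}
\Psi(\zeta)=(\eps R_1(q),0)+O(\eps^2).
\end{equation}
In the time $\tau=\eps t$, the equation for $\zeta$ is
\[
\frac{dq}{d\tau}\cdot e=p\cdot e+\frac a\eps P(\nabla R\cdot\nabla\Theta),\qquad
\frac{dp}{d\tau}\cdot e=-\frac{\lambda}{\eps^2}P\Big(\frac a2|\nabla\Theta|^2+\cM(R)\Big).
\]
This defines $F_\eps$ and gives (ii). By \eqref{eq:expand} and \eqref{eq:Psi}, $F_\eps\to(p,\Phi(q))$.

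Finally, consider the map $(q,p)\mapsto(m,\theta)$ given by $\Xi_\eps$ and \eqref{eq:param}. The additive constant in $\theta$ plays no role, because variations of $m$ have zero integral. By \eqref{eq:Psi}, in $C^r(\cB)$,
\[
dm=am_*\big(e\cdot dq+O(\eps)\big),\qquad d\theta=-\frac{a\eps}\lambda\big(e\cdot dp+O(\eps)\big).
\]
Let $\omega_\eps$ be the pullback of $\lambda\Omega/(a^2\eps)$ and let $K_\eps$ be the pullback of $\lambda\cH/(a\eps)^2$. Then $\omega_\eps$ is closed and $\omega_\eps=dq\wedge dp+O(\eps)$. Identity (iii) is the pullback of \eqref{eq:ham}.
\end{proof}

\section{Existence of chaotic solutions}\label{sec:chaos}

In this section, $V=0$, $d\ge2$, and the coupling is $\kappa f$ with a parameter $\kappa>0$:
\begin{equation}\label{eq:kappa}
\begin{cases}
-u_t-\Delta u+\frac12|\nabla u|^2=\kappa f(m),\\
m_t-\Delta m-\div(m\nabla u)=0,\qquad m>0,\quad\int_{\Tt^d}m\,dx=1.
\end{cases}
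\end{equation}
With $f'(1)=-4\pi^2$, the periodic solutions of \cite{CN} exist for $1<\kappa<2$. Our goal is the next theorem.

\begin{theorem}\label{thm:chaos}
Suppose that Assumption \ref{hyp1} holds. There are $\eps_0,\ell_*,c,C>0$ such that the following is true for $\kappa=1+\eps^2$ and $0<\eps<\eps_0$.
\begin{itemize}
\item[(a)] For every sequence $(\ell_i)_{i\in\Zz}$ in $[\ell_*,\infty)$, system \eqref{eq:kappa} has an entire solution with $|m-1|\le C\eps$ for which the zeros of $t\mapsto\int e_\sharp\log m(\cdot,t)\,dx$ are simple and form an increasing sequence $(t_i)_{i\in\Zz}$ with
\[
|\eps(t_{i+1}-t_i)-\ell_i|\le C\qquad\text{for all }i.
\]
\item[(b)] System \eqref{eq:kappa} has a horseshoe with topological entropy at least $c\eps$.
\item[(c)] Suppose that Assumption \ref{hyp2} also holds. Let $m^0>0$ and $u^T$ be smooth functions of $(x_1,x_2)$, even in each variable, with $\int m^0=1$ and $\|\log m^0\|_{H^2}+\|u^T\|_{H^2}\le c\eps$. Then, for every $T\ge C/\eps$, problem \eqref{eq:kappa}, \eqref{eq:data} has at least $e^{c\eps T}$ smooth solutions, any two of which satisfy
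\[
\max_{0\le t\le T}\|m(\cdot,t)-\tilde m(\cdot,t)\|_{L^2}\ge c\eps.
\]
\end{itemize}
\end{theorem}

The separation in (c) matters. For constant data, the spatial translates of one solution already form a continuum, so a bare count would say little.

It suffices to treat $d=2$, since solutions on $\Tt^2$ extend trivially to $\Tt^d$. We use Section \ref{sec:red} with $m_*=1$, $a=\eps$, and functions that are even in each variable. Then $\lambda=4\pi^2$, and its eigenspace is spanned by $\cos y_1$ and $\cos y_2$, where $y=2\pi x$.

\subsection{The amplitude equations}

\begin{lemma}\label{lem:amp}
Condition \eqref{eq:expand} holds. In the basis $(\cos y_1,\cos y_2)$, the limit system $q''=\Phi(q)$ is
\[
q_1''=-\lambda^2(q_1-Aq_1^3-Bq_1q_2^2),\qquad q_2''=-\lambda^2(q_2-Aq_2^3-Bq_1^2q_2).
\]
\end{lemma}

\begin{proof}
The difference $S-R=-\frac\eps2\int R^2+O(\eps^2)$ does not depend on $x$. Expanding $(1+\eps^2)f(e^{\eps S})$ in \eqref{eq:N} and discarding constants, we find $\cM=\eps N_1+\eps^2N_2+O(\eps^3)$ with
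\[
N_1(R)=\frac12|\nabla R|^2-\frac{\lambda\beta}2R^2,\qquad
N_2(R)=\lambda\Big(R+\frac\beta2R\int R^2-\frac\gamma6R^3\Big).
\]
Let $R=q_1\cos y_1+q_2\cos y_2$. Then
\begin{align*}
N_1(R)&=-\frac{\lambda(1+\beta)}4(q_1^2\cos2y_1+q_2^2\cos2y_2)-\lambda\beta q_1q_2\cos y_1\cos y_2,\\
R_1&=-\frac{1+\beta}{12}(q_1^2\cos2y_1+q_2^2\cos2y_2)-\beta q_1q_2\cos y_1\cos y_2.
\end{align*}
In particular, $PN_1(R)=0$. The coefficient of $\cos y_1$ in $DN_1(R)R_1=\nabla R\cdot\nabla R_1-\lambda\beta RR_1$ is
\[
-\lambda\Big(\frac{(2-\beta)(1+\beta)}{24}q_1^3+\frac{\beta(1-\beta)}2q_1q_2^2\Big),
\]
and its coefficient in $N_2(R)$ is
\[
\lambda\Big(q_1+\frac\beta4q_1(q_1^2+q_2^2)-\frac\gamma8q_1^3-\frac\gamma4q_1q_2^2\Big).
\]
By \eqref{eq:AB}, the sum is $\lambda(q_1-Aq_1^3-Bq_1q_2^2)$. The second equation follows by symmetry.
\end{proof}

In case (ii) of Assumption \ref{hyp1}, we pass to the coordinates $(q_1\pm q_2)/\sqrt2$. This replaces $(A,B)$ by $(\frac{A+B}2,\frac{3A-B}2)$. In both cases, we then rescale $q$ and $p$ by constants and use the time $\tau=c_0\eps t$, where $c_0=\lambda/\sqrt2$. The limit system becomes the Hamiltonian system of
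\begin{equation}\label{eq:H}
H(q,p)=\tfrac12|p|^2+|q|^2-\tfrac12(q_1^4+q_2^4)-\sigma q_1^2q_2^2,\qquad\sigma<1,\quad\sigma\ne0.
\end{equation}
From now on, $(q,p)$, $\Xi_\eps$, $F_\eps$ and $K_\eps$ refer to this normalization, with $r=5$ and $\cB=\{|(q,p)|\le3\}$. Thus $K_\eps$ is a first integral of $F_\eps$, and $K_\eps\to H$. We write $[\varphi]\in\Rr^2$ for the coordinates of $P\varphi$ in the normalized basis, so that
\begin{equation}\label{eq:coord}
[R]=q,\qquad[\Theta]=-\eps p/\sqrt2\qquad\text{when }(R,\Theta)=\Xi_\eps(q,p).
\end{equation}
At such a point, $\int e_\sharp\log m\,dx$ is a fixed positive multiple of $\eps q_1$.

\subsection{Symbolic dynamics for the reduced system}
The points $O_\pm$ given by $q=(\pm1,0)$, $p=0$ are equilibria of \eqref{eq:H} with energy $1/2$. Their exponents are $\pm2$ and $\pm i\omega$, where $\omega^2=2(1-\sigma)$. The \emph{kink} $q(\tau)=(\tanh\tau,0)$ joins $O_-$ to $O_+$. Its image under the symmetry $(q,p)\mapsto-(q,p)$ joins $O_+$ to $O_-$. Let $\Sigma=\{q_1=0,\ p_1>0\}$.

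\begin{lemma}\label{lem:geom}
Let $h=1/2+\eta$ with $\eta>0$ small. The level $\{H=h\}$ contains periodic orbits $\Gamma_\pm$ near $O_\pm$, hyperbolic within the level, with a common period $\Pi(h)$. The surface $\Sigma\cap\{H=h\}$ contains closed curves $C_-\subset W^u(\Gamma_-)$ and $C_+\subset W^s(\Gamma_+)$ that intersect transversally. Each of them also intersects the curve $\{q=0\}$ transversally. As $\eta\to0$, the backward orbits of $C_-$ and the forward orbits of $C_+$ converge uniformly to the two halves of the kink. Under Assumption \ref{hyp2}, $\Pi'(h)\ne0$.
\end{lemma}

\begin{proof}
We use the normal form theorem of Moser and R\"ussmann \cite{Mos,Rus} for analytic saddle-centers. Near each of $O_\pm$, there are analytic symplectic coordinates $(x^u,x^s,z)\in\Rr\times\Rr\times\Rr^2$, with $z=(\sqrt\omega\,q_2,p_2/\sqrt\omega)$ to first order, in which
\[
H=\tfrac12+\Lambda\big(x^ux^s,\tfrac12|z|^2\big),\qquad\Lambda(I_1,I_2)=2I_1+\omega I_2+O(|I|^2).
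\]
The orbits $\Gamma_\pm$ are the circles $x^u=x^s=0$, $\Lambda(0,|z|^2/2)=\eta$. They are hyperbolic, and their period is analytic in $\eta$ up to $\eta=0$. Their local unstable and stable manifolds are the parts of $\{x^s=0\}$ and $\{x^u=0\}$ that lie in the level.

Along the kink, the variational equation for $q_2$ decouples:
\begin{equation}\label{eq:nve}
y''+\Big(\omega^2+\frac{2\sigma}{\cosh^2\tau}\Big)y=0.
\end{equation}
For $\mathbf y=(y(0),y'(0))$, set $Q_\pm(\mathbf y)=\lim_{\tau\to\pm\infty}\frac12(y'^2+\omega^2y^2)$. The potential is integrable and the flow of \eqref{eq:nve} preserves area. Hence $Q_\pm$ are positive definite quadratic forms with the same determinant. The reflection coefficient $\mathsf r$ of \eqref{eq:nve} is known \cite[\S25, Problem 4]{LaLi}:
\[
|\mathsf r|^2=\frac{\cos^2\big(\frac\pi2\sqrt{1+8\sigma}\big)}{\sinh^2(\pi\omega)+\cos^2\big(\frac\pi2\sqrt{1+8\sigma}\big)},
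\]
where the square root may be imaginary. Since $\sigma<1$ and $\sigma\ne0$, we have $\mathsf r\ne0$. Let $y$ be the complex solution that behaves like $e^{i\omega\tau}+\mathsf re^{-i\omega\tau}$ at $-\infty$ and like a multiple of $e^{i\omega\tau}$ at $+\infty$. On the real solutions $\operatorname{Re}(e^{i\phi}y)$, the form $Q_+$ does not depend on $\phi$, whereas $Q_-$ does. So $Q_+\neq Q_-$. In suitable linear coordinates, $Q_-=\mathbf y_1^2+\mathbf y_2^2$ and $Q_+=\mu\mathbf y_1^2+\mu^{-1}\mathbf y_2^2$ with $\mu\ne1$. Therefore the ellipses $\{Q_\pm=1\}$ intersect transversally at four points. Each of them also crosses every line through the origin transversally.

Near the kink, we use $\mathbf y=(q_2,p_2)$ and $\eta=H-1/2$ as coordinates on $\Sigma$. Fix a point $(x^u_0,0,0)$ of the kink near $O_-$, and follow the points $(x^u_0,0,z)$ until they reach $\Sigma$. This gives a surface
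\[
\mathbf y=\mathsf Tz+O(|z|^2),\qquad\eta=\Lambda(0,|z|^2/2),
\]
with $\mathsf T$ linear. Under the linearized flow along the kink, and backward in time, a variation of $z$ alone remains a variation of $z$ alone and keeps its length. Letting $\tau\to-\infty$, we get $Q_-(\mathsf Tz)=\omega|z|^2/2$. Thus $\mathsf T$ is invertible, and the surface is an analytic graph $\eta=Q_-(\mathbf y)+O(|\mathbf y|^3)$. Its level curves are the curves $C_-$. In the same way, the curves $C_+$ are the level curves of a function $Q_+(\mathbf y)+O(|\mathbf y|^3)$.

It follows that $\eta^{-1/2}C_\pm\to\{Q_\pm=1\}$ in $C^1$, which proves the transversality statements. The convergence to the kink follows from continuous dependence on bounded time intervals, and from the normal form near $O_\pm$.

It remains to expand the period. With $q=(1+x,y)$, the equations are
\[
x''=4x+6x^2+2x^3+2\sigma(1+x)y^2,\qquad y''=-\omega^2y+4\sigma xy+2\sigma x^2y+2y^3.
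\]
Let $\tilde\omega=2\pi/\Pi$. On $\Gamma_+$ we have $y=\alpha\cos\tilde\omega\tau+O(\alpha^3)$, with $\eta=\omega^2\alpha^2/2+O(\alpha^4)$. The first equation gives
\[
x=-\frac{\sigma\alpha^2}4\Big(1+\frac{\cos2\tilde\omega\tau}{1+\omega^2}\Big)+O(\alpha^4).
\]
Up to $O(\alpha^4)$, the first harmonic of the second equation then gives
\[
\tilde\omega^2-\omega^2=\alpha^2\Big(\sigma^2+\frac{\sigma^2}{2(1+\omega^2)}-\frac32\Big)=\alpha^2\,\frac{(1-\sigma)(4\sigma^2-3\sigma-9)}{2(3-2\sigma)}.
\]
Under Assumption \ref{hyp2}, we conclude that $\Pi'(h)\ne0$ for small $\eta$.
\end{proof}

Fix $h_*=1/2+\eta$ with $\eta$ small. For $h$ near $h_*$ and $\eps$ small, the orbits $\Gamma_\pm$ continue to hyperbolic periodic orbits of $F_\eps$ in $\{K_\eps=h\}$. Let $\Pi_i(h)$ be the period of the continuation of $\Gamma_+$ if $i$ is odd, and of $\Gamma_-$ if $i$ is even. Then $\Pi_i\to\Pi$ uniformly as $\eps\to0$.

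A \emph{stay} of an orbit is a maximal time interval on which $|q_1|\ge1/2$. Given a constant $C_1$, we say that an orbit in $\{K_\eps=h\}$ has \emph{itinerary} $(n_i)$ if the following two conditions hold.
\begin{itemize}
\item We have $|p_1|\ge1/2$ whenever $|q_1|\le1/2$.
\item The successive stays are labeled by the indices $i$. On the $i$-th stay, $q_1$ has sign $(-1)^{i-1}$, and the length of this stay differs from $n_i\Pi_i(h)$ by at most $C_1$.
\end{itemize}

\begin{lemma}\label{lem:shadow}
There are $N,C_1>0$, $\delta_0\in(0,1/4)$ and a compact interval $J$ centered at $h_*$ such that the following holds for all small $\eps$ and all $h\in J$.
\begin{itemize}
\item[(i)] Every sequence of integers $(n_i)_{i\in\Zz}$ with $n_i\ge N$ is the itinerary of an orbit of $F_\eps$ in $\cB\cap\{K_\eps=h\}$. Normalize time so that $\tau=0$ is the zero of $q_1$ preceding stay number $1$. Then the orbit can be chosen to depend continuously on the sequence, in the product topology, and in such a way that shifting the sequence by two places translates the orbit in time.
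\item[(ii)] Let $k\geq2$ be even, let $n_1,\dots,n_k\ge N$, and let $q^0,q^1\in[-\delta_0,\delta_0]^2$. There is an orbit segment in $\cB\cap\{K_\eps=h\}$ from $\{q=q^0\}$ to $\{q=q^1\}$ with itinerary $(n_1,\dots,n_k)$. Its endpoints and its duration $\cT$ depend continuously on $(q^0,q^1,h)$.
\end{itemize}
\end{lemma}

\begin{proof}
Take Poincar\'e sections of the two periodic orbits within the level. On each, choose coordinates $(x^s,x^u)$ in which the local stable and unstable manifolds are the axes. These objects, and the maps $g$ below, depend continuously in $C^2$ on $(q^0,q^1,h)$ and on the pair $(F_\eps,K_\eps)\in C^5$. So all constants are uniform for parameters near $(0,0,h_*)$ and small $\eps$.

We use Shilnikov's form of the inclination lemma \cite[Section 3.7]{SSTC}. There are $\vartheta\in(0,1)$ and arbitrarily small $b>0$ with the following property. For every $n$ and every $(x^s_0,x^u_n)\in[-b,b]^2$, the return map has a unique orbit $(x_j)_{0\le j\le n}$ near the fixed point with these two coordinates. It satisfies
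\begin{equation}\label{eq:shil}
|x^s_j|\le C\vartheta^j,\qquad|x^u_j|\le C\vartheta^{n-j},
\end{equation}
and the map $\mathcal S_n:(x^s_0,x^u_n)\mapsto(x^u_0,x^s_n)$ tends to zero in $C^1$ as $n\to\infty$.

In the limit system at energy $h_*$, take the orbit through a point of $C_-\cap C_+$. It passes through a point $(0,\bar x^u)$ of the section of $\Gamma_-$ and a point $(\bar x^s,0)$ of the section of $\Gamma_+$, with $|\bar x^u|,|\bar x^s|<b$. Let $x\mapsto\hat x$ be the map defined by the flow between neighborhoods of these points. Transversality means that $\partial\hat x^u/\partial x^u\ne0$. We can therefore write this map as
\[
(x^u,\hat x^s)=g_+(x^s,\hat x^u),
\]
where $g_+$ maps a neighborhood of $0$ into $(-b,b)^2$. The symmetric orbit gives a map $g_-$ for the passage from $\Gamma_+$ to $\Gamma_-$.

Likewise, the curve $\{q=0\}$ crosses $C_+$ transversally. So the flow carries a piece of the curve $\{q=q^0\}$ in the level to a graph $x^s=g_0(x^u)$ in the section of $\Gamma_+$. Using $C_-$, the backward flow carries a piece of $\{q=q^1\}$ to a graph $x^u=g_1(x^s)$ in the section of $\Gamma_-$. The functions $g_0,g_1$ map a neighborhood of $0$ into $(-b,b)$. All four maps persist for nearby parameters and small $\eps$.

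For each $i$, take as unknown the pair $\xi_i\in[-b,b]^2$ formed by the entry coordinate $x^s$ and the exit coordinate $x^u$ of the $i$-th visit to a periodic orbit. Then $\mathcal S_{n_i}(\xi_i)$ gives the entry coordinate $x^u$ and the exit coordinate $x^s$. Inserting these into $g_\pm$, and into $g_0,g_1$ at the two ends in case (ii), produces new values of all the $\xi_i$. Fixed points of this procedure are orbits.

If $N$ is large, the procedure maps the product of the squares into itself and is a contraction with constant $1/2$ in the supremum norm. This gives existence, continuity in $(q^0,q^1,h)$, and equivariance under the shift. The new $\xi_i$ depends only on the indices $i-1,i,i+1$. Hence changing the $n_j$ with $|j-i|>l$ changes the component $\xi_i$ of the fixed point by $O(2^{-l})$, which gives continuity in the product topology.

Finally, the orbits constructed in this way consist of visits near $\Gamma_\pm$ and of pieces of bounded duration. These pieces are close to parts of the kink or of its symmetric image. On the kink, $p_1\ge3/4$ when $|q_1|\le1/2$. This gives the bound on $p_1$ and the signs. The return time is a Lipschitz function, so by \eqref{eq:shil} the $i$-th visit lasts $n_i\Pi_i(h)+O(1)$.
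\end{proof}

\subsection{Back to the MFG system}
Solutions on the center manifold do not satisfy \eqref{eq:data} in general. We correct them by boundary layers. Recall that \eqref{eq:trunc} is the truncated equation from the proof of Proposition \ref{prp:red}.

\begin{lemma}\label{lem:layer}
Let $\eps$ be small, let $T>0$, and let $\bar U\in C([0,T];X)$ solve \eqref{eq:trunc}. For $b_0,b_1\in(I-P)H^s_*$, equation \eqref{eq:trunc} has a solution $\bar U+v$, where $v=(v^R,v^\Theta)$ satisfies
\begin{equation}\label{eq:bc}
(I-P)v^R(0)=b_0,\qquad(I-P)(v^\Theta-v^R)(T)=b_1,\qquad Pv(T/2)=0,
\end{equation}
and $\max_t\|v(t)\|_X\le C(\|b_0\|_{H^s}+\|b_1\|_{H^s})$. The constant $C$ and the smallness of $\eps$ do not depend on $T$, and $v$ depends continuously on $(\bar U,b_0,b_1)$.
\end{lemma}

\begin{proof}
Let $\varpi(t)=e^{-c_*t}+e^{-c_*(T-t)}$. We first solve $v_t=Lv+g$ with \eqref{eq:bc}, assuming $\|g(t)\|_Y\le G\varpi(t)$.

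We integrate the equation for $Pv$ starting from $T/2$. On $PX$, the group $e^{tL}$ grows linearly, while $\varpi$ grows exponentially away from $T/2$. Hence $\|Pv(t)\|\le CG\varpi(t)$.

For $(I-P)v$, extend $g$ by zero and start from $\cG*(I-P)g$. Its norm in $X$ is at most $CG\varpi(t)$, by \eqref{eq:green} and the inequality $\varpi(t')\le e^{c_*|t-t'|}\varpi(t)$. On each mode \eqref{eq:modes}, add
\[
\alpha_0e^{-k_\nu t}(1,k_\nu/\nu)+\alpha_1e^{-k_\nu(T-t)}(1,-k_\nu/\nu).
\]
The first two conditions in \eqref{eq:bc} form a linear system for $(\alpha_0,\alpha_1)$ with matrix
\[
\begin{pmatrix}1&e^{-k_\nu T}\\(k_\nu/\nu-1)e^{-k_\nu T}&-1-k_\nu/\nu\end{pmatrix}.
\]
The entries are bounded, and the determinant has modulus at least $2k_\nu/\nu\ge\sqrt2$. Altogether,
\[
\|v(t)\|_X\le C\big(\|b_0\|_{H^s}+\|b_1\|_{H^s}+G\big)\varpi(t),
\]
with $C$ independent of $T$. Now take $g=\tilde\cN(\bar U+v)-\tilde\cN(\bar U)$. The Lipschitz constant of $\tilde\cN$ is $O(\eps)$, so the contraction principle applies in the norm $\sup_t\|v(t)\|_X/\varpi(t)$.
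\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chaos}]
(a) Apply Lemma \ref{lem:shadow}(i) with $h=h_*$ and $n_i=\lfloor c_0\ell_i/\Pi_i(h_*)\rfloor$. Between two consecutive stays, the orbit spends a time at most $2$ and $q_1$ has exactly one zero, which is simple. Proposition \ref{prp:red} turns this orbit into the required solution.

(b) Let $\Pi_{\min}>0$ and $\Pi_{\max}$ be lower and upper bounds for the periods $\Pi_i(h)$, for $h\in J$ and small $\eps$. Fix an integer $N'$ with
\begin{equation}\label{eq:Nprime}
N'\Pi_{\min}-N\Pi_{\max}>2C_1+1.
\end{equation}
Consider the orbits of Lemma \ref{lem:shadow}(i) with $h=h_*$ and itineraries in $\{N,N'\}^\Zz$, together with their time translates. The density $m$ determines $q_1$, and by \eqref{eq:Nprime} the function $q_1$ determines the itinerary. We thus obtain a continuous, injective and equivariant map into the set of entire solutions. Its domain is a suspension of the shift by two places, which is the full shift on four symbols. The roof function is continuous and at most $C/\eps$ in the time $t$. Hence the entropy is at least $(\eps/C)\log4$.

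(c) \emph{Step 1: choice of itineraries.} Let $\Pi_*=\Pi(h_*)$. Since $\Pi'(h_*)\ne0$, we can shrink $J$ and label its endpoints $h_1,h_2$ so that, for some $c_1>0$ and all small $\eps$,
\[
\Pi_i(h_1)\le(1-c_1)\Pi_*,\qquad\Pi_i(h_2)\ge(1+c_1)\Pi_*.
\]
Let $\cT_*=c_0\eps T$ be the horizon in slow time, and let $k=2\lfloor c_2\cT_*\rfloor$. Consider the $2^{k-1}$ itineraries with
\[
n_1,\dots,n_{k-1}\in\{N,N'\},\qquad n_k=\lfloor\cT_*/\Pi_*\rfloor.
\]
The duration of the corresponding segment in Lemma \ref{lem:shadow}(ii) is $\cT=n_k\Pi_k(h)+O(k)$. If $c_2$ is small and $\cT_*$ is large, then for all $q^0,q^1$,
\begin{equation}\label{eq:sign}
\cT<\cT_*\quad\text{when }h=h_1,\qquad\cT>\cT_*\quad\text{when }h=h_2.
\end{equation}

\emph{Step 2: matching the data.} Let $R^0$ and $w^T$ be the mean-zero parts of $\eps^{-1}\log m^0$ and $\eps^{-1}u^T$. Conditions \eqref{eq:data} amount to
\begin{equation}\label{eq:data2}
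R(0)=R^0,\qquad\Theta(T)-R(T)=w^T,
\end{equation}
because the mean of $u(\cdot,T)$ can be adjusted by adding a constant to $u$.

Fix one of the itineraries. For $(q^0,q^1,h)\in[-\delta_0,\delta_0]^4\times J$, take the segment of Lemma \ref{lem:shadow}(ii), and let $p^1$ be its final momentum. Let $\bar U$ be the solution of \eqref{eq:trunc} on the graph of $\Psi$ that starts at the image under $\Xi_\eps$ of the initial point. It is defined for all times, and $(I-P)\bar U=O(\eps)$.

By Lemma \ref{lem:layer}, there is $v$ such that $\bar U+v$ solves \eqref{eq:trunc} on $[0,T]$ and satisfies the $(I-P)$ components of \eqref{eq:data2}. This $v$ depends continuously on $(q^0,q^1,h)$, and
\begin{equation}\label{eq:vsmall}
\max_t\|v(t)\|_X\le C\big(\eps+\|R^0\|_{H^s}+\|w^T\|_{H^s}\big).
\end{equation}
By \eqref{eq:coord}, the $P$ components of \eqref{eq:data2} also hold provided that
\[
q^0=[R^0-v^R(0)],\qquad q^1=[v^\Theta(T)-v^R(T)-w^T]-\frac{\eps p^1}{\sqrt2},\qquad\cT=\cT_*.
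\]
These are five equations in five unknowns. If $\eps_0$ and the constant $c$ in the hypothesis on the data are small, the right-hand sides of the equations for $q^0$ and $q^1$ have modulus less than $\delta_0$. Together with \eqref{eq:sign}, this gives the sign conditions of the Poincar\'e--Miranda theorem on $[-\delta_0,\delta_0]^4\times J$. So the five equations have a solution.

For this solution, $\bar U(t)\in\Xi_\eps(\cB)$ and $\|v(t)\|_X\le1$ on $[0,T]$. The truncation is therefore inactive, and $\bar U+v$ gives a smooth solution of \eqref{eq:kappa}, \eqref{eq:data}.

\emph{Step 3: separation.} Take the segments $(q,p)$ and $(\tilde q,\tilde p)$ on $[0,\cT_*]$ found in Step 2 for two itineraries. Suppose that $\max|q_1-\tilde q_1|<1/4$. Every component of $\{|\tilde q_1|>1/4\}$ is a stay of $\tilde q$ extended by at most $1/2$ at each end. Each stay of $q$ lies in such a component, and consecutive stays lie in different components because their signs differ. Both segments have $k$ stays, so the $i$-th stay of $q$ lies in the $i$-th component. Exchanging the roles of the two segments, we see that the lengths of their $i$-th stays differ by at most $1$. By \eqref{eq:Nprime}, the itineraries coincide.

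Thus $\max|q_1-\tilde q_1|\ge1/4$ for distinct itineraries. By \eqref{eq:vsmall}, we may assume that $|[v^R]|\le1/16$ for both solutions. It follows that $\max_t\|\log m-\log\tilde m\|_{L^2}\ge c\eps$. Both densities are uniformly close to $1$, so the same bound holds for $m-\tilde m$. Finally, $2^{k-1}\ge e^{c\eps T}$ when $\eps T$ is large.
\end{proof}

A scaling argument carries the result far from the threshold.

\begin{corollary}\label{cor:large}
Suppose that Assumption \ref{hyp1} holds. For every sufficiently large $\kappa$, system \eqref{eq:kappa} has a horseshoe with topological entropy at least $c\kappa$. If Assumption \ref{hyp2} also holds and $T\ge C/\kappa$, then the problem with $m^0=1$ and $u^T=0$ has at least $e^{c\kappa T}$ solutions at mutual distance at least $c$ in $C([0,T];L^2)$.
\end{corollary}

\begin{proof}
Since $(j+1)^2/j^2\to1$, every large $\kappa$ can be written as $j^2(1+\eps^2)$, with an integer $j$ and $\eps_0/2<\eps<\eps_0$. If $(u,m)$ solves \eqref{eq:kappa} with parameter $1+\eps^2$, then $(u,m)(jx,j^2t)$ solves it with parameter $\kappa$.
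\end{proof}

\begin{remark}
Even time averages may fail to converge. During the $i$-th stay of a solution from Theorem \ref{thm:chaos}(a), we have $(-1)^{i-1}\int e_\sharp m\,dx\ge c\eps$. So, if $\ell_i$ grows fast enough, $\frac1T\int_0^Tm(\cdot,t)\,dt$ has no weak limit as $T\to\infty$.
\end{remark}

\begin{remark}
For $f=-16\pi^2m/(1+m)$, chaos is preceded by no other nontrivial behavior: if $\kappa\le1$, the only entire solution is $m=1$. This follows from a convexity computation of a known type; compare \cite{GS} and \cite[Section 3]{Hof}. Let $\rho=\log m$ and $E(t)=\int m\rho\,dx\geq0$. From \eqref{eq:mtheta},
\[
E''=\int m\big(|D^2\theta|^2+|D^2\rho|^2+\kappa mf'(m)|\nabla\rho|^2\big)dx.
\]
Integration by parts and Wirtinger's inequality give
\[
\int m\rho_{x_ix_i}^2=4\int\big((\sqrt m)_{x_ix_i}\big)^2+\frac1{12}\int m\rho_{x_i}^4\ge4\pi^2\int m\rho_{x_i}^2+\frac1{12}\int m\rho_{x_i}^4.
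\]
Here $\kappa mf'(m)\ge-4\pi^2$. The logarithmic Sobolev inequality then yields $E''\ge cE^2$ on $\Rr$, which forces $E=0$.
\end{remark}

\section{Realization of arbitrary Newtonian dynamics}\label{sec:univ}

We now allow a potential $V$ and take $d=3$. The results extend to $d>3$ by adding dummy variables.

\begin{theorem}\label{thm:univ}
Let $n\ge1$, $r\ge2$, $\delta>0$ and $W\in C^\infty(\Rr^n)$, and let $\cB\subset\Rr^{2n}$ be a closed ball. There exist $f\in C^\infty(0,\infty)$ with $f'<0$, $V\in C^\infty(\Tt^3)$, $\eps>0$, a function $K$ with
\[
\big\|K-\tfrac12|p|^2-W(q)\big\|_{C^r(\cB)}<\delta,
\]
and a $C^r$ embedding $z\mapsto(u_z,m_z)$ of $\cB$ into $(H^s(\Tt^3)/\Rr)\times H^s(\Tt^3)$, with the following property. If $z(\tau)=(q,p)(\tau)$ solves $q'=\nabla_pK$, $p'=-\nabla_qK$ in $\cB$, then $(u_{z(\eps t)},m_{z(\eps t)})$ is a smooth solution of \eqref{eq:main}, for a suitable time-dependent choice of the additive constant in $u$.
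\end{theorem}

The proof needs a stationary state with $n$ neutral modes and no oscillating ones. We also make this state constant on many plateaus of different heights. The restrictions of $f$ to neighborhoods of these heights then act as independent nonlinearities.

\begin{lemma}\label{lem:spec}
Let $n,\ell\ge1$. There are a smooth positive probability density $m_*=e^{\rho_*}$ on $\Tt^3$ and distinct numbers $\rho_1,\dots,\rho_M$ with the following properties. The least positive eigenvalue $\lambda$ of $-\Delta_*$ has multiplicity exactly $n$. Moreover, with $E_j=\{\rho_*=\rho_j\}$ and for each $k\le\ell$, the functions
\[
q\mapsto\int_{E_j}(q\cdot e)^km_*\,dx,\qquad j=1,\dots,M,
\]
span the homogeneous polynomials of degree $k$ on $\Rr^n$.
\end{lemma}

\begin{proof}
\emph{Step 1: a weighted graph.} Let $\xi_1,\dots,\xi_M$ be the points of $\{-\ell,\dots,\ell\}^n$. No nonzero polynomial of degree at most $\ell$ vanishes at all of them. By duality, the powers $(q\cdot\xi_j)^k$ span the homogeneous polynomials of degree $k$, for each $k\le\ell$. Set
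\[
Z=\Big\{v\in\Rr^M:\sum_jv_j=0\Big\},\qquad Z_0=\{(q\cdot\xi_j)_j:q\in\Rr^n\}\subset Z.
\]
For $w=(w_{ij})_{i<j}$, let $\cA_w(v)=\sum_{i<j}w_{ij}(v_i-v_j)^2$. The map $w\mapsto\cA_w$ is a linear isomorphism onto the quadratic forms on $Z$, and the weights $w_{ij}=1$ give $M|v|^2$. Hence, for a small $\eta>0$, there are positive weights $w^*$ such that
\begin{equation}\label{eq:target}
\cA_{w^*}(v)=M|v|^2+\eta\operatorname{dist}(v,Z_0)^2,\qquad v\in Z.
\end{equation}
Fix a closed ball $\mathcal W$ of positive weights centered at $w^*$. All estimates below are uniform in $w\in\mathcal W$.

\emph{Step 2: a density that imitates the graph.} Choose disjoint closed balls $B_1,\dots,B_M\subset\Tt^3$, with union $B$, and smaller concentric closed balls $B_j'$. Choose a smooth $g>0$ with $g=j$ on $B_j'$, with $j-\frac12\le g<j$ on $B_j\setminus B_j'$, and with $g=j-\frac12$ near $\partial B_j$. By scaling the balls, we arrange that $\mu=\int_{B_j}g$ does not depend on $j$.

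Because $d=3$, we can join each pair $B_i,B_j$ by a smooth connected open tube $T_{ij}$ in such a way that the tubes have disjoint closures. We require that $T_{ij}$ enter $B_i$ and $B_j$, that the boundaries meet transversally, and that $\overline{T_{ij}}$ avoid the other balls and all the $B'_l$. The open balls and the tubes together form a connected Lipschitz domain $\mathcal O$. Let
\[
\kappa_{ij}=\frac1\mu\min\Big\{\int_{T_{ij}}|\nabla\varphi|^2:\varphi\in H^1(T_{ij}),\ \varphi=1\text{ on }B_i,\ \varphi=0\text{ on }B_j\Big\}>0.
\]
For $v\in\Rr^M$, let $\varphi_v\in H^1(\mathcal O)$ be equal to $v_j$ on $B_j$ and have least Dirichlet integral on each tube. Extend it to $H^1(\Tt^3)$, linearly in $v$.

For small $\varsigma>0$, put
\[
\mathfrak m=g\chi+\varsigma\sum_{i<j}\frac{w_{ij}}{\kappa_{ij}}\chi_{ij}+\varsigma^2.
\]
Here $\chi$ and $\chi_{ij}$ are smooth cutoffs with values in $[0,1]$, equal to $1$ on $B$ and on $T_{ij}$ respectively, and independent of $w$. Let $\mathfrak e\ge0$ be the excess of $\mathfrak m$ over the same expression with indicator functions in place of the cutoffs. We take the supports so tight that
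\begin{equation}\label{eq:excess}
\|\mathfrak e\|_{L^{3/2}}\le\varsigma^2,\qquad\int\mathfrak e\,|\nabla\varphi_v|^2\le\varsigma^2|v|^2.
\end{equation}

We choose $\chi$ last, in the form $\chi_0(\operatorname{dist}(x,B)/\vartheta)$, where $\chi_0'<0$ wherever $0<\chi_0<1$. At a point outside $B$ where $\mathfrak m-\varsigma^2$ is a positive integer, $\chi$ is bounded away from $0$ and $1$. So $\nabla\mathfrak m\ne0$ at such points if $\vartheta$ is small. On $B_j\setminus B_j'$, the function $\mathfrak m-\varsigma^2$ takes no integer value. Therefore
\begin{equation}\label{eq:plateau}
\{\mathfrak m=j+\varsigma^2\}=B_j'\quad\text{up to a null set}.
\end{equation}

\emph{Step 3: the low spectrum.} With $m_*=\mathfrak m/\int\mathfrak m$, the eigenvalues of $-\Delta_*$ are those of the form $\cD$ relative to the norm $\|\cdot\|$, where
\[
\cD(\varphi)=\frac1\mu\int\mathfrak m|\nabla\varphi|^2,\qquad\|\varphi\|^2=\frac1\mu\int\mathfrak m\varphi^2.
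\]
Define $\pi\varphi\in\Rr^M$ by $(\pi\varphi)_j=\mu^{-1}\int_{B_j}g\varphi$. Poincar\'e's inequality on $B_j$, on $\mathcal O$ and on $\Tt^3$ gives
\[
\int_{B_j}|\varphi-(\pi\varphi)_j|^2\le C\cD(\varphi),\qquad
\varsigma\|\varphi\|^2_{H^1(\mathcal O)}+\varsigma^2\|\varphi\|^2_{H^1(\Tt^3)}\le C\big(\cD(\varphi)+\varsigma|\pi\varphi|^2\big).
\]
Using also \eqref{eq:excess} and the embedding $H^1\subset L^6$, we get
\begin{equation}\label{eq:poinc}
0\le\|\varphi\|^2-|\pi\varphi|^2\le C\big(\cD(\varphi)+\varsigma|\pi\varphi|^2\big).
\end{equation}
On the other hand, $\pi\varphi_v=v$ and
\begin{equation}\label{eq:test}
\cD(\varphi_v)=\varsigma\cA_w(v)+O(\varsigma^2)|v|^2.
\end{equation}
By the min-max principle, the first $M$ eigenvalues, counting $0$, are $O(\varsigma)$. The others are at least $c$, by \eqref{eq:poinc} applied on $\ker\pi$.

Let $\mathcal E$ be the sum of the eigenspaces of the $M-1$ small positive eigenvalues. Thanks to the spectral gap, it depends continuously on $w$. By \eqref{eq:poinc}, the map $\pi:\mathcal E\oplus\Rr\to\Rr^M$ is an isometry up to $O(\varsigma)$, and it sends constants to constant vectors. So $\pi$, followed by the orthogonal projection onto $Z$, is an isomorphism from $\mathcal E$ to $Z$ that is isometric up to $O(\varsigma)$. Let $\mathcal J:Z\to\mathcal E$ be the isometric factor in the polar decomposition of its inverse. It is continuous in $w$, and $\pi\mathcal Jv=v+O(\varsigma)|v|$.

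We claim that, uniformly for $v\in Z$ with $|v|=1$ and for $w\in\mathcal W$,
\begin{equation}\label{eq:conv}
\varsigma^{-1}\cD(\mathcal Jv)\to\cA_w(v)\qquad\text{as }\varsigma\to0.
\end{equation}
Let $\varphi=\mathcal Jv$ and $\psi=\varphi_{\pi\varphi}-\varphi$. Then $\pi\psi=0$, so $\|\psi\|^2\le C\cD(\psi)=O(\varsigma)$. Since $\varphi\in\mathcal E$, the bilinear form satisfies $|\cD(\varphi,\psi)|\le C\varsigma\|\psi\|$. Hence $\cD(\varphi)\le\cD(\varphi_{\pi\varphi})+O(\varsigma^{3/2})$, and \eqref{eq:test} gives the upper bound in \eqref{eq:conv}. For the lower bound, take any sequence along which $\varsigma\to0$ and $(v,w)\to(\bar v,\bar w)$. The functions $\varphi$ are bounded in $H^1(\mathcal O)$, and every weak limit equals $\bar v_j$ on $B_j$. Lower semicontinuity on the tubes gives $\liminf\varsigma^{-1}\cD(\varphi)\ge\cA_{\bar w}(\bar v)$. This proves the claim.

\emph{Step 4: exact multiplicity.} Write $\varsigma^{-1}\cD(\mathcal J\,\cdot)=\cA_{\Upsilon(w)}$. The map $\Upsilon$ is continuous, and by \eqref{eq:conv} it tends to the identity uniformly on $\mathcal W$. For small $\varsigma$, Brouwer's theorem applied to $w\mapsto w^*+w-\Upsilon(w)$ gives $w$ with $\Upsilon(w)=w^*$. For this $w$, by \eqref{eq:target}, we have $\lambda=M\varsigma$, with the $n$-dimensional eigenspace $\mathcal JZ_0$.

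Let $\phi_q=\mathcal J\big((q\cdot\xi_j)_j\big)$. Then $\phi_q-q\cdot\xi_j=O(\varsigma^{1/2})|q|$ in $L^2(B_j)$. On a fixed neighborhood of $B_j'$ we have $\mathfrak m=g+\varsigma^2$. Interior elliptic estimates therefore give $\phi_q\to q\cdot\xi_j$ uniformly on $B_j'$. Spanning is an open condition. So, for small $\varsigma$, the polynomials $\int_{B_j'}\phi_q^k\,dx$ span the homogeneous polynomials of degree $k$, for each $k\le\ell$. Passing to an orthonormal basis is a linear change of $q$, and $m_*$ is constant on $B_j'$. In view of \eqref{eq:plateau}, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
Let $\cB'$ be a larger ball concentric with $\cB$. By approximation, we may assume that $W$ is a polynomial of degree at most $\ell$. Take $m_*$ from Lemma \ref{lem:spec}. There are polynomials $G_j$ of one variable such that
\begin{equation}\label{eq:W}
W(q)=-\lambda\sum_j\int_{E_j}G_j(q\cdot e)\,m_*\,dx.
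\end{equation}
Choose $g_j\in C_c^\infty(\Rr)$ equal to $G_j'$ on an interval that contains all values $q\cdot e(x)$ with $(q,p)\in\cB'$. Set $a=\eps^3$ and
\[
f(m)=-\lambda\log m+a\eps^2\sum_jg_j\Big(\frac{\log m-\rho_j}a\Big),\qquad V=V_*+\lambda\rho_*.
\]
Then $mf'(m)=-\lambda+O(\eps^2)$ uniformly in $m$, so $f'<0$ for small $\eps$. Modulo constants, \eqref{eq:N} becomes
\[
\cM(R)=\frac{\eps^3}2|\nabla R|^2-\eps^2\sum_jg_j\Big(S+\frac{\rho_*-\rho_j}a\Big),\qquad S=R+O(a).
\]

Let $R$ range over a bounded set of $H^s_*$, and hence of $L^\infty$. On $E_j$, the $j$-th summand is $g_j(R)+O(a)$. Outside $E_j$, this summand and each of its derivatives in $R$ are bounded in $L^\infty$ and supported in $\{0<|\rho_*-\rho_j|\le Ca\}$. The measure of that set tends to zero, so they tend to zero in $L^2$. Hence \eqref{eq:expand} holds with
\[
N_1=0,\qquad N_2(R)=-\sum_j\mathbf 1_{E_j}g_j(R).
\]
By \eqref{eq:W}, we have $\Phi=-\nabla W$ on $\cB'$.

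Apply Proposition \ref{prp:red} on $\cB'$, with $r+2$ in place of $r$. Since $\omega_\eps\to dq\wedge dp$, Moser's proof of Darboux's theorem gives embeddings $\Lambda_\eps:\cB\to\cB'$ that converge to the inclusion in $C^r$ and satisfy $\Lambda_\eps^*\omega_\eps=dq\wedge dp$. For small $\eps$, take $K=K_\eps\circ\Lambda_\eps$, and define $(u_z,m_z)$ from $\Xi_\eps(\Lambda_\eps(z))$ by \eqref{eq:param} and $u=\theta-\log m$.
\end{proof}

\begin{corollary}\label{cor:kam}
The following hold for \eqref{eq:main} on $\Tt^3$, with suitable smooth $V$ and smooth $f$ with $f'<0$.
\begin{itemize}
\item[(i)] For every $n$, there are $f,V$ that admit uncountably many invariant $n$-tori of quasi-periodic solutions with $n$ rationally independent frequencies.
\item[(ii)] Let $\Lambda$ be a compact hyperbolic set in a regular energy level of a smooth system $q''=-\nabla W(q)$ on $\Rr^n$. There are $f,V$ that admit a compact invariant set of entire solutions that is orbit equivalent to $\Lambda$.
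\end{itemize}
\end{corollary}

\begin{proof}
For (i), take $W=\sum_iq_i^4$. Where all the actions $I_i$ are positive, the Hamiltonian is $c\sum_iI_i^{4/3}$, which is analytic and has a nondegenerate Hessian. By the KAM theorem for finitely differentiable perturbations \cite{Pos}, a set of Diophantine tori of positive measure survives every $C^r$-small perturbation, provided that $r$ is large. For (ii), use the structural stability of hyperbolic sets within the energy level. In both cases, apply Theorem \ref{thm:univ}.
\end{proof}

\begin{remark}
Several questions remain open. Our results do not cover the values of $\kappa$ between the ranges of Theorem \ref{thm:chaos} and Corollary \ref{cor:large}, nor the couplings with $A\le0$ and $A+B\le0$. Exponential multiplicity is proved only for symmetric data close to constants. We do not know whether Theorem \ref{thm:univ} holds for $d\le2$, where the tubes of Lemma \ref{lem:spec} cannot be made disjoint.
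\end{remark}

\end{document}
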